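# Kinetic Ising models on temporal random regular graphs: the tricritical rewiring time at large degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a kinetic Ising model on a random $q$-regular graph whose links are rewired at an arbitrary rate $\nu$. For large $q$ we derive the rate equation for the magnetization without a closure assumption, with error bounds that are uniform in $\nu$. It covers a broad class of detailed-balance dynamics, all the way from the quenched to the annealed graph. The feature of the dynamics that produces a discontinuous transition is a cusp of the flip rate at zero energy change. For Metropolis dynamics, every fixed $\nu>0$ gives a jump of the magnetization and hysteresis once $q$ is large enough. The threshold between continuous and discontinuous scaling behavior lies at the link lifetime $\tau^*\simeq\sqrt{q/32\pi}$. Smooth rates, including heat-bath, give a continuous scaling curve at every rewiring rate.

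## I. Introduction

On a static graph, all spin-flip rules that obey detailed balance share the Boltzmann distribution. On a graph that is redrawn before each update, even the order of the transition depends on the rule. The Metropolis version of this annealed system, the $q$-neighbor Ising model, was found to have a discontinuous transition for $q\ge4$ [1]. Park and Noh traced this to the lack of equilibrium between spins and links [2]. Such sensitivity to the rates is also familiar from models with competing dynamics [3].

Jędrzejewski, Chmiel and Sznajd-Weron compared several rules on quenched and annealed random regular graphs ($q$-RRGs) [4]. They found that annealing changes heat-bath and exponential dynamics only quantitatively, whereas it changes Metropolis dynamics qualitatively. They left two questions open. Which feature of the rates is responsible? And is there a critical rewiring time $\tau^*$ between the two regimes, as the preliminary studies they mention suggested?

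Later work on the $q$-neighbor model has used mean-field and pair approximations, approximate master equations and simulations [5,6]. At a finite rewiring rate the equation for the magnetization does not close, because a link remembers its past. Rigorous results in this setting exist for other processes, such as the voter model [7], but we know of none on the order of the Ising transition.

In this paper we answer both questions for large $q$. The rewiring rate enters the rate equation only through
$$\theta=\frac{\nu}{4+\nu},$$
and the spin dynamics enters at leading order only through the strength $\kappa$ of the cusp in its rate. The threshold is
$$\tau^*=\frac1{\nu^*}\simeq\kappa\sqrt{\frac{q}{32\pi}} .$$
For Metropolis dynamics $\kappa=1$, so links that survive many Monte Carlo steps already produce a jump.

The tools are standard: disagreement coupling [8], the Girsanov formula for jump processes [9], which also underlies local equations on sparse graphs [10], and the generator form of Stein's method [11]. The main step is an error bound for a closure of pair-approximation type [12].

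## II. The model

We place $N$ spins $S_i=\pm1$ on a random $q$-regular graph, obtained by matching half-links uniformly. We set $J=1$ and $\beta=1/T$, and write $h_i$ for the sum of the neighbors of $i$. Two kinds of events occur in continuous time:

1. Spin $i$ flips at rate $w(\beta S_ih_i)$. The energy change is $\Delta E=2S_ih_i$.
2. Randomly chosen pairs of links exchange end points, independently of the spins, so that each link is broken at rate $\nu=1/\tau$, as in Ref. [7].

Detailed balance on a static graph means that
$$w(x)=e^{-x}\psi(|x|). \tag{1}$$
We assume that $\psi$ is positive and three times continuously differentiable on $[0,\infty)$. We fix the time unit by $\psi(0)=1$ and put $\kappa=-\psi'(0)$, $\chi=\psi''(0)$.

| Dynamics | $\psi(x)$ | $\kappa$ | $\chi$ |
|---|---|---|---|
| Metropolis | $e^{-x}$ | $1$ | $1$ |
| heat-bath | $1/\cosh x$ | $0$ | $-1$ |
| exponential | $1$ | $0$ | $0$ |

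The initial spins are independent with mean $m(0)$. We take $N\to\infty$ first, and $m(t)$ denotes the limiting magnetization.

In this limit the system lives on a tree. Every vertex has $q$ *slots*. Each slot changes its occupant at the times of a Poisson process of rate $\nu$, and every occupant is a new vertex with the same structure. To see this, trace backward the spins that can affect a given vertex or link by time $t$. The rates are bounded, so their number is dominated by a branching process independent of $N$. Each partner met in this exploration is uniformly distributed, and is therefore new with probability tending to one. At any time the links form a forest of degree $q$, and the two ends of a link are statistically equivalent.

Consider a vertex $0$ with spin $s$, neighbors $\sigma_1,\dots,\sigma_q$ and field $h=\sum_j\sigma_j$. Let $\partial_i\Phi$ be half the difference between the values of $\Phi$ at $S_i=+1$ and $S_i=-1$. The drift of spin $i$ is
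$$V_i=-2S_iw(\beta S_ih_i)=-a(h_i)\,[S_i-\tanh\beta h_i],\qquad a(h)=2\psi(\beta|h|)\cosh\beta h. \tag{2}$$
A new neighbor is independent of the vertex it joins and has mean $m$. Hence, for any $\Phi(t,s,\sigma_1,\dots,\sigma_q)$,
$$\frac{d\langle\Phi\rangle}{dt}=\langle\partial_t\Phi\rangle+\langle V_0\,\partial_0\Phi\rangle+\sum_j\big\langle[V_j+\nu(m-\sigma_j)]\,\partial_j\Phi\big\rangle . \tag{3}$$
Brackets denote averages over spins and rewiring. In particular, $\dot m=\langle V_0\rangle=\langle V_j\rangle$. We also define
$$\alpha=\langle a(h)\rangle,\qquad \gamma=\langle\partial_jV_0\rangle=\langle\partial_0V_j\rangle=O(\beta).$$

Throughout, $q$ is large and
$$|q-T|\le\sqrt q\,\ln q .$$
The constants $c,C>0$ depend only on $\psi$, and never on $\nu$ or $t$. We write $O^*(z)$ for a quantity bounded by $(\ln q)^Cz$, and call $O(q^{-10})$ *negligible*. The norm $\|\cdot\|$ is the maximum norm. Finally,
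$$\delta=\beta q-1=O^*(q^{-1/2}),\qquad \rho=|m(t)|+q^{-1/2},\qquad L=K\ln q,$$
where $K$ is a large constant.

## III. Results for a single link

**Loss of memory.** Fix the rewiring history and consider two copies of the spins whose rules differ locally. Let equal spins flip together as often as possible, and unequal spins independently. The rates are bounded below and change by $O(\beta)$ when a neighbor flips. The probability $d_i$ of a disagreement at $i$ therefore obeys
$$\dot d_i\le-cd_i+C\beta\sum_{l\sim i}d_l+f_i,$$
where $f_i$ bounds the difference between the two rules at $i$. The adjacency operator of a forest of degree at most $q$ has norm at most $2\sqrt q$, and $\beta\sqrt q\to0$. In the Euclidean norm this gives
$$\frac{d}{du}|d|_2\le-\frac c2|d|_2+|f|_2 . \tag{4}$$

We say that a slot is *switched off* when the rates at both ends ignore the link in it. A vertex is *isolated* when all its slots are off. Equation (4) has two consequences.

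(i) Suppose that until time $t-L$ we isolate one vertex, and possibly switch off one slot of another. At $t-L$ we replace the isolated spin by a fair coin and restore the true rules. Then $|f|_2\le C$ before $t-L$ and $f=0$ afterward, so $|d(t)|_2\le Ce^{-cL/2}$. The joint law of any $2q$ spins at time $t$ changes negligibly.

(ii) Isolate vertex $0$ forever, and apply Eq. (4) to the remaining vertices. Now $f_i=O(\beta)$ at $q$ sites, so $|d|_2\le Cq^{-1/2}$ and $\sum_{j\sim0}d_j\le C$. Let $h^\circ$ be the sum of the spins in the slots of $0$ in this modified process. Then $\langle|h-h^\circ|\rangle\le C$. Moreover, $h^\circ$ is a sum of $q$ independent, identically distributed spins, each of mean $m+O(1/q)$.

It follows from (ii) that $\langle|h-qm|\rangle\le C\sqrt q$. Thus, for all $t\ge0$,
$$\dot m=a(qm)\,[\tanh(\beta qm)-m]+O(q^{-1/2}). \tag{5}$$
By Eq. (5), $|m|$ falls below $q^{-1/7}$ in finite time and stays there. From now on we assume $|m(t)|\le q^{-1/7}$ and $t\ge5L$. Equation (5) then shows that $m$ and $\dot m$ are $O^*(\rho)$ on $[t-5L,t]$. Each estimate below uses earlier ones on the preceding interval of length $L$, and this nesting occurs fewer than five times.

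**Change of measure.** Suppose that on $[t-L,t]$ the rates $w_i$ of finitely many spins are multiplied by factors $1+r_i$, bounded away from zero and infinity. The new law has density [9]
$$Z=\exp\sum_i\Big[\int\ln(1+r_i)\,dN_i-\int r_iw_i\,du\Big], \tag{6}$$
where $N_i$ counts the flips of spin $i$. Put $I=\sum_i\int r_i^2\,du$. The relative entropy is at most $C\langle I\rangle$, so by Pinsker's inequality the total variation distance is at most $C\langle I\rangle^{1/2}$. Also, $Z^2$ equals the density for the factors $(1+r_i)^2$ times $\exp\sum_i\int r_i^2w_i\,du$. Hence $\langle Z^2\rangle\le e^{C\sup I}$.

Apply this to switching on the slots of vertex $0$ at time $t-L$, as in (i). Here $r_0=O(\beta|h^\circ|)$, and $r_j=O(\beta)$ at the $q$ neighbors. Thus $\langle I\rangle=O^*(\rho^2)$ and $I\le CL$. While vertex $0$ is isolated, $s$ is symmetric and independent of its neighbors, so
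$$\langle sF(\sigma_1,\dots,\sigma_q)\rangle=O^*(\rho)\|F\|. \tag{7}$$
Hoeffding's inequality for $h^\circ$, together with $\langle Z^2\rangle\le e^{CL}$, shows that
$$|h-qm|\le\sqrt q\,\ln q \tag{8}$$
outside an event of negligible probability. We call such fields *typical*, and truncate functions to typical fields when needed.

**Lemma.** *For every function $G$ of $s$ and of the $\sigma_k$ with $k\ne j$,*
$$\langle GV_j\rangle=\big\langle G\,[\dot m+\gamma(s-m)-\alpha(\sigma_j-m)]\big\rangle+O^*(\beta\rho^2)\|G\|. \tag{9}$$

*Proof.* Take $\|G\|\le1$ and put $h'=h_j-s$. The link $0j$ present at time $t$ occupies one slot of $0$ and one slot of $j$, which we call the connecting slots.

We compare three laws. In all of them, $j$ is isolated and both connecting slots are off until $t-L$, when $\sigma_j$ is replaced by a fair coin. After that time:

- under $Q$, nothing is switched on;
- under $P'$, the other $q-1$ slots of $j$ are switched on;
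- under $P$, all slots are switched on.

By (i), $P$ reproduces the true law up to a negligible error. As above, the distance between $P'$ and $Q$ is $O^*(\rho)$. Under $P'$, three objects are independent: the side of $0$, the side of $j$, and the history of the connecting slots with their earlier occupants. Under $Q$, in addition, $\sigma_j$ flips at rate one independently of $h'$.

Passing from $P'$ to $P$ changes at most four rates at a time, each with $r_i=O(\beta)$. The number of flips involved is dominated by a Poisson variable of mean $CL$. Equation (6) thus gives
$$Z=1+M+O^*(\beta^2),\qquad M=\sum_i\int r_i\,(dN_i-w_i\,du)=O^*(\beta),$$
both in mean and outside a negligible event. For any $\Psi(\sigma_j,h')$ with $\|\Psi\|\le C$, it follows that
$$\operatorname{Cov}(G,\Psi)=\langle M\bar G\bar\Psi\rangle_{P'}+O^*(\beta^2)=O^*(\beta), \tag{10}$$
where bars denote centering under $P'$.

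We need a better bound when $\Psi=Y_1(h')+\sigma_jY_2(h')$, with $\|Y_n\|\le1$ and $\langle Y_n\rangle_Q=0$. We claim that in this case
$$\operatorname{Cov}(G,\Psi)=O^*(\beta\rho). \tag{11}$$

The part of $M$ from before the birth of the link $0j$ consists of terms that each involve only one side. By independence they drop out of Eq. (10). What remains is $M_0+M_j$, the terms for spins $0$ and $j$ during the life of the link. At a cost $O^*(\beta\rho)$ we may replace $P'$ by $Q$, $\bar\Psi$ by $\Psi$, and $w_j$ by $1$.

The term $M_0$ does not involve $h'$, so it contributes zero because the $Y_n$ are centered. For $M_j$, Eq. (1) gives
$$r_j=-\beta\sigma_js+\tilde r(h',s)+O(\beta^2),\qquad \tilde r=\frac{\psi(\beta|h'+s|)}{\psi(\beta|h'|)}-1 .$$
The term $-\beta\sigma_js$ does not involve $h'$ either, and contributes zero. The integral $\int\tilde r\,(dN_j-du)$ has mean zero given everything except the trajectory of $\sigma_j$, which disposes of its product with $Y_1$. Its product with $\sigma_j(t)Y_2$ is odd under a change of sign of that whole trajectory, which preserves $Q$. This proves Eq. (11).

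Now write $V_j=V^0+sV^1$, where $V^0$ and $V^1$ depend on $\sigma_j$ and $h'$. We have $V^1=O(\beta)$ and $\langle V^1\rangle=\gamma$. Equation (10), applied to $(G-\langle G\rangle)s$, gives
$$\operatorname{Cov}(G,sV^1)=\gamma\operatorname{Cov}(G,s)+O^*(\beta^2).$$
Next, $V^0=B(h')-\sigma_jA(h')$, where $A$ and $B$ have Lipschitz constants $O(\beta)$. For typical fields they differ from their $Q$-averages by $O^*(q^{-1/2})$. Since $A(h')=a(h_j)+O(\beta)$, and $P$ and $Q$ are at distance $O^*(\rho)$, we have $\langle A\rangle_Q=\alpha+O^*(\rho q^{-1/2})$. Equations (10) and (11) therefore give
$$\operatorname{Cov}(G,V^0)=-\alpha\operatorname{Cov}(G,\sigma_j)+O^*(\beta\rho q^{-1/2}).$$
Adding the two covariances and using $\langle V_j\rangle=\dot m$ proves Eq. (9). ∎

## IV. Results for the temporal $q$-RRG

The Lemma allows us to reduce the hierarchy (3) to a single equation.

**Theorem 1.** *For all large $q$, all $\nu\ge0$ and all $t\ge5L$ with $|m(t)|\le q^{-1/7}$,*
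$$\dot m=\frac{\alpha}{T}\Big[(q-1-T)\,m-\frac{q\,m^3}{3}-\kappa\theta\operatorname{erf}\!\big(m\sqrt{q/2}\big)+O^*(q\rho^4+\theta\rho)\Big], \tag{12}$$
*where $\alpha=2+O^*(\rho)$. If $\kappa=0$, then more precisely*
$$\dot m=\frac{\alpha}{T}\Big[\big(q-1+(1+\chi)\theta-T\big)m-\frac{q\,m^3}{3}+O^*(q\rho^4)\Big]. \tag{13}$$

*Proof.* The estimate of $\alpha$ follows from Eqs. (2) and (8). Let $\pi_m$ denote the average over $q$ independent spins of mean $m$, and put $\nabla=\sum_j\partial_j$. Then
$$\pi'_m(F):=\frac{d}{dm}\pi_m(F)=\pi_m(\nabla F)=\frac{\pi_m\big((h-qm)F\big)}{1-m^2},$$
so $|\pi_m'(F)|\le C\sqrt q\,\|F\|$.

**Step 1: a backward equation.** Take $F(h)$ with $\|F\|\le1$ and $\pi_{m(t)}(F)=0$. For $u\in[t-L,t]$ let
$$\lambda(u)=\exp\Big[-\int_u^t(\alpha+\nu)\,dv\Big].$$
Let $g_u(\sigma_1,\dots,\sigma_q)$ be the average of $F$ over independent spins with means $m(t)+\lambda(u)[\sigma_j-m(u)]$. These means have modulus at most $1-(1-\lambda)/2$, because
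$$|m(t)-\lambda m(u)|=\Big|\int_u^t\lambda\,[\dot m+(\alpha+\nu)m]\,dv\Big|\le\frac{1-\lambda}{2}.$$
The function $g_u$ depends only on $h$, and $g_t=F$. It satisfies $\pi_{m(u)}(g_u)=0$ and
$$\partial_ug+\sum_j[\dot m-(\alpha+\nu)(\sigma_j-m)]\,\partial_jg=0,\qquad p(u):=\pi'_{m(u)}(g_u)=\lambda(u)\,\pi'_{m(t)}(F). \tag{14}$$

A sum of independent spins is unimodal. Its distance from its shift by $2$ therefore equals its largest atom, which is at most $C/\sqrt{\text{variance}}$. Hence
$$\sum_j\|\partial_jg_u\|\le C\sqrt q\,k(u),\qquad k=\frac{\lambda}{\sqrt{1-\lambda}},\qquad\int_{t-L}^tk\,du\le C .$$
In particular, $g_{t-L}$ is negligible.

We now insert Eq. (9) into Eq. (3), first for $\Phi=g_u$ and then for $\Phi=(s-m)g_u$. All terms containing $\nu$ cancel by Eq. (14). With $X=\langle(s-m)g_u\rangle$, we obtain
$$\frac{d\langle g\rangle}{du}=\gamma\langle(s-m)\nabla g\rangle+O^*(\rho^2q^{-1/2})\,k, \tag{15}$$
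$$\frac{dX}{du}=\langle V_0g\rangle-\dot m\langle g\rangle+\gamma\langle(s-m)^2\nabla g\rangle+O^*(\rho^2q^{-1/2})\,k. \tag{16}$$

**Step 2: the distribution of the field.** By Eq. (7), the right side of Eq. (15) is $O^*(\rho q^{-1/2})k$. Integrating, we find for every function of $h$ that
$$\langle F\rangle=\pi_m(F)+O^*(\rho q^{-1/2})\|F\|. \tag{17}$$

**Step 3: the deviation from local equilibrium.** Define
$$D(F)=\langle(s-\tanh\beta h)F(h)\rangle,$$
which vanishes in a Gibbs state. Let $D_*$ be the supremum of $|D(F)|$ over $\|F\|\le1$ and over the times in $[t-L,t]$. We estimate the terms of Eq. (16) in turn.

(a) For typical fields, $\tanh\beta h=\tanh(\beta qm)+\beta(h-qm)+O^*(\rho^2q^{-1/2})$. Apply Eq. (17) to $g$ and to $(h-qm)g$. This gives
$$D(g)=X-\beta p+O^*(\rho^2q^{-1/2}),\qquad \dot m\langle g\rangle=O^*(\rho^2q^{-1/2}).$$

(b) For typical fields, $a-\alpha=O^*(q^{-1/2})$. Up to a negligible term,
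$$\langle V_0g\rangle=-D(ag)=-\alpha D(g)+O^*(q^{-1/2})D_* .$$

(c) We have $(s-m)^2=1-2ms+m^2$. Equations (7) and (17) give
$$\gamma\langle(s-m)^2\nabla g\rangle=\gamma p+O^*(\rho^2q^{-1/2})\,k .$$

(d) Apply $\partial_j$ to Eq. (2) and average over $j$. Since $\|\nabla a\|/q\le C\beta$,
$$\gamma=\alpha\beta-D(\nabla a)/q+O^*(\beta\rho^2)=\alpha\beta+O^*\big(\beta(\rho^2+D_*)\big).$$

We also have $\dot p=(\alpha+\nu)p$ and $|p|\le C\sqrt q$. The combination $U=X-\beta p$ therefore satisfies
$$\frac{dU}{du}=-\alpha U-\beta\nu p+O^*\big(q^{-1/2}(\rho^2+D_*)\big)(1+k).$$
Its value at $t-L$ is negligible. Moreover,
$$\nu\int_{t-L}^t\exp\Big[-\int_u^t(2\alpha+\nu)\,dv\Big]du=\theta\,[1+O^*(\rho)].$$
We integrate the equation for $U$, use (a) at $u=t$, and restore the constant part of $F$. The result is
$$D(F)=\pi_m(F)D(1)-\beta\theta\,\pi_m'(F)+O^*\big(q^{-1/2}(\rho^2+\theta\rho+D_*)\big)\|F\|. \tag{18}$$

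It remains to bound $D_*$. Equations (7) and (8) give $D_*=O^*(\rho)$, and
$$D(1)=m-\langle\tanh\beta h\rangle=-\delta m+O^*(\rho^3)=O^*(\rho^2).$$
Inserting both into Eq. (18), at each time in $[t-L,t]$, improves the bound to $D_*=O^*(\theta q^{-1/2}+\rho^2)$. Hence $D_*$ may be deleted from the error term of Eq. (18).

**Step 4: the magnetization.** Exactly, $\dot m=-\alpha D(1)-D(a-\alpha)$. The truncated function $a-\alpha$ has norm $O^*(q^{-1/2})$, and by Eq. (17) its $\pi_m$-average is $O^*(\rho/q)$. Equation (18) thus gives
$$\dot m=\alpha\,[\langle\tanh\beta h\rangle-m]+\beta\theta\,\pi_m'(a)+O^*(\rho^4+\theta\rho/q). \tag{19}$$

We expand the hyperbolic tangent to third order, using $\langle h\rangle=qm$ and Eq. (17) for $h^3$:
$$\langle\tanh\beta h\rangle-m=\delta m-\frac{m^3}3-\frac mq+O^*(\rho^4)=\beta\Big[(q-1-T)m-\frac{qm^3}{3}\Big]+O^*(\rho^4).$$
Next,
$$\partial_ja=-2\kappa\beta\operatorname{sign}(h-\sigma_j)+O\big(\beta^2(|h|+1)\big).$$
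The Berry–Esseen theorem then gives
$$\pi_m'(a)=-2\kappa\operatorname{erf}\big(m\sqrt{q/2}\big)+O^*(\rho).$$
Substitution into Eq. (19) proves Eq. (12).

If $\kappa=0$, the truncated function $a-\alpha$ has the smaller norm $O^*(\rho q^{-1/2})$, so the error in Eq. (19) is $O^*(\rho^4)$. In this case $a=2+(1+\chi)\beta^2h^2+O(\beta^3|h|^3)$, and $\pi'_m(a)=2(1+\chi)m+O^*(\rho^2)$. This proves Eq. (13). ∎

At $\nu=0$, the linear term of Eq. (12) vanishes at $T=q-1$ for every dynamics. This agrees with the equilibrium value $2/\ln[q/(q-2)]=q-1+O(1/q)$ [13].

## V. Different dynamics

As the order parameter we take $m_+(T)=\limsup_{t\to\infty}|m(t)|$ for the system started with all spins up.

**Rates with a cusp.** Let $\kappa>0$, as for Metropolis dynamics. We introduce
$$y=\sqrt q\,m,\qquad \Delta=q-1-T,\qquad \Lambda=\kappa\theta\sqrt q .$$
Equation (12) becomes
$$\dot y=\frac\alpha T\big\{y\,[\Delta-H(y)]+R\big\},\qquad H(y)=\frac{y^2}{3}+\Lambda\,\frac{\operatorname{erf}(y/\sqrt2)}{y}, \tag{20}$$
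with
$$R=O^*(q^{-1/2})\,(1+|y|)\,\big[(1+|y|)^3+\Lambda\big]. \tag{21}$$

Since
$$\frac{\operatorname{erf}(y/\sqrt2)}{y}=\sqrt{\frac2\pi}\int_0^1e^{-y^2v^2/2}\,dv,$$
the function $H$ is convex in $y^2$, and strictly so for $\Lambda>0$. Its slope in $y^2$ at the origin is $\frac13(1-\Lambda/\sqrt{2\pi})$. For $\Lambda\le\sqrt{2\pi}$, therefore, $H$ is strictly increasing on $y\ge0$. For $\Lambda>\sqrt{2\pi}$ it decreases to a unique minimum at some $y_*>0$ and then increases. The tricritical value $\Lambda=\sqrt{2\pi}$ corresponds to
$$\nu^*\simeq\frac1\kappa\sqrt{\frac{32\pi}{q}} . \tag{22}$$

**Theorem 2.** *Let $\kappa>0$, $\nu=\nu(q)$ and $q\to\infty$.*

*(a) Suppose that $\nu\sqrt q$ converges to a limit not exceeding $\sqrt{32\pi}/\kappa$. Then $\sqrt q\,m_+$ converges, uniformly for bounded $\Delta$, to a continuous function $Y(\Delta)$. With $H$ taken at the limiting $\Lambda$, one has $Y=0$ for $\Delta\le H(0)$, and $H(Y)=\Delta$ otherwise.*

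*(b) Suppose that $\liminf\nu\sqrt q>\sqrt{32\pi}/\kappa$. Then, for all large $q$, $m_+$ is discontinuous at a temperature with $\Delta=H(y_*)[1+o(1)]$. It jumps there between $O^*(1/q)$ and $y_*q^{-1/2}[1+o(1)]$. For every $\varepsilon>0$ and large $q$, the system is bistable when*
$$(1+\varepsilon)H(y_*)\le\Delta\le(1-\varepsilon)H(0).$$
*That is, the all-up state keeps $m\ge y_*q^{-1/2}$ forever, whereas every sufficiently small $m(0)$ leads to $\limsup_{t\to\infty}|m|=O^*(1/q)$.*

*Proof.* By symmetry we consider $y\ge0$. Theorem 1 covers $y\le q^{5/14}$, where Eq. (21) gives $R=O^*(q^{-1/7})[(1+y)^3+\Lambda]$. For $y\ge\varepsilon$ this is $o(1)\,yH(y)$. We obtain the following rule for large $q$:

> If $\varepsilon\le y\le q^{5/14}$ and $|\Delta-H(y)|\ge\varepsilon H(y)$, then $\dot y$ has the sign of $\Delta-H(y)$ and is bounded away from zero.

In case (b) the rule extends down to $y_0=(\ln q)^Cq^{-1/2}$, for a sufficiently large $C$. Indeed, for $y\le1$ we have $yH(y)\ge c\Lambda y$, whereas $R=O^*(\Lambda q^{-1/2})$.

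The initial interval $t\le5L$ causes no difficulty. By Eq. (5), the all-up state still has $m\ge c/\sqrt{\ln q}$ at its end, so it enters the range of Theorem 1 from above. Also, $m(0)=0$ gives $m\equiv0$, and $m(t)$ depends continuously on $m(0)$ on this interval.

In case (a), fix $\eta>0$. Since $H$ is strictly increasing, the rule gives $\dot y<0$ for $y\ge Y+\eta$. If $Y>2\eta$, it also gives $\dot y>0$ at $y=Y-\eta$. Thus $|\sqrt q\,m_+-Y|\le2\eta$.

In case (b), the rule gives $\dot y>0$ at $y_*$ when $\Delta\ge(1+\varepsilon)H(y_*)$. It gives $\dot y<0$ at $y_0$ when $\Delta\le(1-\varepsilon)H(0)$. These two barriers prove bistability.

To locate the jump, fix a small $\eta>0$. There is a small $\varepsilon>0$, independent of $q$, such that
$$H(y)\ge(1+4\varepsilon)H(y_*)\quad\text{whenever}\quad|y/y_*-1|\ge\eta .$$
This follows from the shape of $H$, its continuity in $\Lambda$, and the limit $H(vy_*)/H(y_*)\to v^2/3+2/(3v)$ as $\Lambda\to\infty$.

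Consider the temperatures with $|\Delta/H(y_*)-1|\le\varepsilon$. At each of them, $y$ decreases on $[y_0,(1-\eta)y_*]$ and above $(1+\eta)y_*$. Hence either $\sqrt q\,m_+\le y_0$, or $\sqrt q\,m_+$ lies within $\eta y_*$ of $y_*$. By the rule, the first alternative holds at $\Delta=(1-\varepsilon)H(y_*)$ and the second at $\Delta=(1+\varepsilon)H(y_*)$. So $m_+$ jumps between them somewhere in this interval. ∎

For $\Delta\ge(1+\varepsilon)H(0)$, the same rule gives $\dot y>0$ on $[y_0,y_*]$. The neighborhood of the disordered state is then repelling, so both ends of the hysteresis are located.

Any fixed $\nu>0$ falls under case (b) with $\Lambda\to\infty$. In this limit $y_*\simeq(3\Lambda/2)^{1/3}$ and $H(y_*)\simeq y_*^2$, while $H(0)=\Lambda\sqrt{2/\pi}$. The jump of the magnetization and the width of the hysteresis are therefore
$$m_{\rm jump}\simeq\Big(\frac{3\kappa}{2q}\,\frac{\nu}{4+\nu}\Big)^{1/3},\qquad \Delta T\simeq\frac{\kappa\nu}{4+\nu}\sqrt{\frac{2q}{\pi}} . \tag{23}$$

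**Smooth rates.** For $\kappa=0$ we use Eq. (13). The proof of Theorem 2(a), with $H=y^2/3$, gives
$$\sqrt q\,m_+=\sqrt{3\max(T_c-T,0)}+o(1),\qquad T_c=q-1+(1+\chi)\frac{\nu}{4+\nu}. \tag{24}$$
This holds uniformly in $\nu\ge0$ and for bounded $T_c-T$. Heat-bath dynamics has $\chi=-1$, so rewiring does not move its transition at this order. Exponential dynamics has $\chi=0$, so its transition moves up by $\theta$. Equation (24) accounts for both observations made in Ref. [4] on the annealed graph, and extends them to every rewiring rate.

## VI. Conclusions

We have derived the rate equation of the kinetic Ising model on a temporal $q$-RRG for large $q$ and arbitrary rewiring rate. It confirms, in the large-degree scaling limit, the critical rewiring time anticipated in Ref. [4], and gives its value $\tau^*\simeq\kappa\sqrt{q/32\pi}$. For faster rewiring, the jump and the bistability are proved at every sufficiently large finite $q$.

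Equations (18) and (19) also show why the dynamics matters. Rewiring removes a fraction $\theta$ of the equilibrium correlation between a spin and its field. This deficit acts on the magnetization through the slope of the relaxation rate $a(h)$. A smooth rate turns it into a small shift of $T_c$. A cusp turns it into a restoring force that saturates already at $m\sim q^{-1/2}$, and so stabilizes the disordered state much more than the ordered one.

The relevant feature is thus the cusp, and not the size of the flip rates. At equal $w(0)$, exponential rates are nowhere smaller than Metropolis rates, yet their scaling curve is continuous.

The results have three limitations. First, they are asymptotic in $q$, with no explicit smallest degree. Second, their resolution is finite: in the disordered state we bound the magnetization by $O^*(1/q)$ without proving that it vanishes, and below the threshold we do not exclude jumps of size $o(q^{-1/2})$. Third, rates that jump or vanish at $\Delta E=0$, such as the modified Metropolis and $\tanh$ rules of Ref. [4], lie outside our assumptions.
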